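\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{\bf Symmetric Instantons and Schwarz Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite group of spatial rotations and every charge, we determine the connected components of the space of symmetric $SU(2)$ instantons, and their dimensions. The generic member of each component is a nonlinear superposition of elementary instantons, of which there are at most four kinds once the accompanying isorotations are fixed. For the symmetry of the dodecahedral Skyrmion the elementary charges are 7, 13, 17 and 23. It follows from the classification that an icosahedral instanton without spherical symmetry exists exactly when the charge is seven or at least eleven. We also give explicit ADHM data for a four-parameter family of icosahedral 14-instantons.
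\end{abstract}

\section{Introduction}

In the Skyrme model a nucleus is represented by a soliton, and the solitons of least energy tend to be very symmetric. Icosahedral symmetry is found at charges 7 and 17, and there is evidence for it at several higher charges \cite{BS,BHS}. Atiyah and Manton \cite{AM} showed how to approximate a Skyrmion by the holonomy of an instanton, and this raises the question of which instantons are symmetric under a given finite group $G\subset SO(3)$.

For the Platonic groups the question has mostly been treated one charge at a time. Leese and Manton \cite{LM} found a tetrahedral 3-instanton and a cubic 4-instanton. Singer and Sutcliffe \cite{SS} brought representation theory to bear on the ADHM constraints and obtained an icosahedral 7-instanton. Icosahedral data were later found at charge 17 by Sutcliffe \cite{Su}, and at charges 13 and 23 by Whitehead \cite{Wh}, who also used the equivariant index theorem to exclude certain charges and symmetries. Further symmetric instantons come from the JNR ansatz \cite{JNR}, from hyperbolic monopoles \cite{MS} and from the families of Cork and Halcrow \cite{CH}. A recent survey is in \cite{La}. As far as we know, no classification valid for all charges has been given.

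In this paper we give one. An icosahedral instanton belongs to one of three types, according to the isorotations that accompany the rotations. For the type of the 7-instanton we prove that the moduli space has exactly one connected component for each non-zero quadruple of non-negative integers $(k_1,k_2,k_3,k_4)$, with
$$
\mbox{charge }\ 7k_1+13k_2+17k_3+23k_4,\qquad \mbox{dimension }\ 2(k_1+k_2+k_3+k_4).
$$
So the four instantons of \cite{SS,Su,Wh} are the constituents of all the others of their type. We prove the corresponding statement for every finite $G$ and every type (Theorem~\ref{t3}), and a less explicit version for gauge group $SU(N)$ (Theorem~\ref{t2}). The numbers 7, 13, 17, 23 arise as areas of Schwarz triangles \cite{Sc,Co}.

A cyclic group preserves a complex structure on $\R^4$, so Donaldson's holomorphic description of instantons \cite{Do} applies to it, and we claim no novelty in that case. The other groups need a description which respects all rotations. We obtain one by factorizing the ADHM data along the time axis (Theorem~\ref{t1}). It is a finite-dimensional counterpart of Atiyah's correspondence between instantons and holomorphic spheres in the loop group \cite{At}, in the form proved by heat flow by Jarvis and Norbury \cite{JN}. Their work suggested the construction, although our proofs do not rely on it.

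\section{Symmetric instantons of arbitrary charge}

The arguments of this section work for gauge group $SU(N)$, and we begin with the complex form of the ADHM construction \cite{ADHM}.

Let $V=\C^N$ and $S=\C^2$, and let $W$ be a Hermitian space of dimension $n>0$. Operators on $W$ or $S$ are also regarded as operators on $W\otimes S$. ADHM data consist of a linear map $L:W\otimes S\to V$ and Hermitian operators $M_1,\dots,M_4$ on $W$. With $\sigma_a$ the Pauli matrices, put $M=M_4-\ii\sum_a M_a\otimes\sigma_a$, and write a point of $\R^4$ as $x=x_4-\ii\sum_a x_a\sigma_a$. The constraint is that
\begin{equation}\label{adhm}
L^\dagger L+M^\dagger M=R_0
\end{equation}
for some operator $R_0$ on $W$. Then
\begin{equation}\label{delta}
\Delta(x)=\begin{pmatrix}L\\ M-x\end{pmatrix}\quad\mbox{satisfies}\quad
\Delta(x)^\dagger\Delta(x)=R_0-2\sum_\mu x_\mu M_\mu+|x|^2 .
\end{equation}
The data are non-singular if this operator is invertible for all $x$. It acts on $W$ alone, and its kernel consists of the $v\in W$ with
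\begin{equation}\label{sing}
M_\mu v=x_\mu v\quad(\mu=1,\dots,4),\qquad L(v\otimes S)=0.
\end{equation}

We use the following standard facts \cite{ADHM,Do,DK}. The moduli space of charge $n$ instantons, framed at infinity by $V$, is the space of non-singular data modulo $U(W)$. At non-singular data $U(W)$ acts freely and the constraint, which takes values in $\Herm(W)\otimes\R^3$, has surjective derivative. We write $\cM$ for the union of these moduli spaces over all $n>0$.

\subsection{Symmetric ADHM data}

A pair $(g,u)\in SU(2)\times SU(N)$ acts on $\cM$ by the spatial rotation $x\mapsto gxg^{-1}$ together with the isorotation $u$. On the data this is $(L,M)\mapsto(uLg^{-1},gMg^{-1})$. Fix a finite group $\Gamma$ of such pairs. The symmetric instantons form its fixed set $\cM^\Gamma$, which is a disjoint union of manifolds.

At a point of $\cM^\Gamma$ the compensating elements of $U(W)$ are unique, so they make $W$ a representation of $\Gamma$. The tangent space to $\cM$ is the middle cohomology of the complex
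$$
0\to\mathfrak u(W)\to(\Herm(W)\otimes\R^4)\oplus\Hom(W\otimes S,V)\to\Herm(W)\otimes\R^3\to0,
$$
which is exact elsewhere. Under spatial rotations $\R^4=\R\oplus\R^3$, and $\mathfrak u(W)\cong\Herm(W)$. Hence the tangent space is isomorphic to $\Hom(W\otimes S,V)$ as a real representation of $\Gamma$, and at the given point
\begin{equation}\label{dim}
\dim_\R\cM^\Gamma=2\dim_\C\Hom_\Gamma(V,W\otimes S).
\end{equation}

\subsection{Factorizing the ADHM data}

Let $\cH$ be the open upper half-plane, and suppose that (\ref{delta}) is invertible on the time axis. The monic matrix polynomial $t^2-2tM_4+R_0$ is then positive definite for real $t$. The spectral factorization theorem for such polynomials \cite[Chapter 12]{GLR} gives an operator $Z$ on $W$, with all eigenvalues in $\cH$, such that
\begin{equation}\label{fact}
t^2-2tM_4+R_0=(t-Z^\dagger)(t-Z).
\end{equation}
This $Z$ is unique. Indeed, if $Z_1$ is another solution then $Z_1+Z_1^\dagger=Z+Z^\dagger$ and $Z_1^\dagger Z_1=Z^\dagger Z$, which give $Z_1^\dagger(Z-Z_1)=(Z-Z_1)Z$. As $Z_1^\dagger$ and $Z$ have no common eigenvalue, $Z=Z_1$. The case $Z=\ii$, that is $M_4=0$ and $R_0=1$, appears in the hyperbolic monopole data of Manton and Sutcliffe \cite{MS}.

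The operator $X=\ii(M-Z)$ on $W\otimes S$ is Hermitian, and its partial trace over $S$ is $\ii(Z^\dagger-Z)$. Substituting $M=Z-\ii X$ and $R_0=Z^\dagger Z$ into (\ref{adhm}) gives
\begin{equation}\label{ric}
\ii(Z^\dagger X-XZ)=X^2+L^\dagger L .
\end{equation}
Since $e^{\ii sZ}$ decays exponentially as $s\to+\infty$, we have Lyapunov's formula: for any operators $X$ and $P$,
\begin{equation}\label{lyap}
\ii(Z^\dagger X-XZ)=P\quad\Longleftrightarrow\quad X=\int_0^\infty e^{-\ii sZ^\dagger}P\,e^{\ii sZ}\,ds .
\end{equation}
Thus (\ref{ric}) implies $X\ge0$. If $X\psi=0$, the expectation value of (\ref{ric}) in $\psi$ gives $L\psi=0$, and applying (\ref{ric}) to $\psi$ then gives $XZ\psi=0$. So $\ker X$ is preserved by $Z$ and annihilated by $L$.

Let $U=(W\otimes S)/\ker X$, with the inner product defined by $X$, and let $A:W\otimes S\to U$ be the quotient map, so that $X=A^\dagger A$. Then $Z$ induces an operator $\Phi$ on $U$, and there is a unique $J:V\to U$ such that
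\begin{equation}\label{recover}
M=Z-\ii A^\dagger A,\qquad L=J^\dagger A .
\end{equation}
For $z\in S$ write $A_zv=A(v\otimes z)$, and let $A_1,A_2$ correspond to any orthonormal basis of $S$. The partial trace of $X$, and equation (\ref{ric}) with the surjective map $A$ cancelled, become
\begin{equation}\label{bal}
\ii(Z^\dagger-Z)=\sum_\alpha A_\alpha^\dagger A_\alpha,\qquad
\ii(\Phi^\dagger-\Phi)=\sum_\alpha A_\alpha A_\alpha^\dagger+JJ^\dagger .
\end{equation}

By a {\em system} we mean vector spaces $W,U$ and linear maps $Z,\Phi,A,J$ as above, such that $A$ is onto, $A_\alpha Z=\Phi A_\alpha$, and the eigenvalues of $Z$ and $\Phi$ lie in $\cH$. It is {\em balanced} if $W$ and $U$ are given inner products for which (\ref{bal}) holds.

Every balanced system defines ADHM data by (\ref{recover}). The first equation in (\ref{bal}) shows that $M$ has the required form, with $2M_4=Z+Z^\dagger$. The second gives (\ref{ric}), and hence (\ref{adhm}) with $R_0=Z^\dagger Z$. By the uniqueness in (\ref{fact}), the two constructions are mutually inverse.

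Next we express non-singularity without using inner products. Call a system {\em stable} if, for every non-zero $z\in S$,
\begin{equation}\label{stab}
\mbox{(a) }\ A_z\mbox{ is injective},\qquad\qquad \mbox{(b) }\ A_zW+\sum_{k\ge0}\Phi^kJV=U .
\end{equation}
We claim that a balanced system is stable if and only if its ADHM data are non-singular.

Suppose that $v\ne0$ satisfies (\ref{sing}), so that also $R_0v=|x|^2v$. The reflection in $v^\perp$ commutes with $M_4$ and $R_0$, and so by uniqueness with $Z$. Therefore $Zv=(x_4+\ii r)v$, where $r^2=x_1^2+x_2^2+x_3^2$. On $v\otimes S$ the operator $X$ is $r+\sum_a x_a\sigma_a$, which has a kernel, so (a) fails.

Conversely, suppose that (a) fails, and choose the basis of $S$ so that $A_1$ has a kernel. This kernel is $Z$-invariant, so it contains a unit vector $v$ with $Zv=wv$. The first equation in (\ref{bal}) gives $|A_2v|^2=2\,\mathrm{Im}\,w>0$. The unit vector $y=A_2v/|A_2v|$ has $\Phi y=wy$, so the second equation gives
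$$
|A_2v|^2=|A_1^\dagger y|^2+|A_2^\dagger y|^2+|J^\dagger y|^2 .
$$
But $\langle v,A_2^\dagger y\rangle=|A_2v|$. Hence $A_1^\dagger y=0$, $J^\dagger y=0$ and $A_2^\dagger y\in\C v$. By (\ref{recover}), $L$ vanishes on $v\otimes S$ and $M$ preserves it, so (\ref{sing}) holds for some $x$.

Finally, suppose that (b) fails, say for $A_1$. The left side of (b) is $\Phi$-invariant, so there is a unit vector $y$ with $\Phi^\dagger y=\bar wy$, $A_1^\dagger y=0$ and $J^\dagger y=0$. Now (\ref{bal}) gives $|A_2^\dagger y|^2=2\,\mathrm{Im}\,w$. The unit vector $v=A_2^\dagger y/|A_2^\dagger y|$ has $Z^\dagger v=\bar wv$, so $|A_2^\dagger y|^2=|A_1v|^2+|A_2v|^2$. Since $|A_2v|\ge\langle y,A_2v\rangle=|A_2^\dagger y|$, we get $A_1v=0$, and (a) fails too. This proves the claim.

\subsection{A little convexity}

We now show that a stable system can be balanced in exactly one way. The method is that of Kempf and Ness \cite{KN}, as applied to quivers by King \cite{Ki}.

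For $s\ge0$ put $A_\alpha(s)=A_\alpha e^{\ii sZ}=e^{\ii s\Phi}A_\alpha$ and $J(s)=e^{\ii s\Phi}J$. By (\ref{lyap}) and its analogue for $\Phi$, the equations (\ref{bal}) are equivalent to
\begin{equation}\label{int}
\int_0^\infty\sum_\alpha A_\alpha(s)^\dagger A_\alpha(s)\,ds=1_W,\qquad
\int_0^\infty\Big(\sum_\alpha A_\alpha(s)A_\alpha(s)^\dagger+J(s)J(s)^\dagger\Big)ds=1_U .
\end{equation}

Stability will be used through two inequalities. Let $W'\subset W$ and $U'\subset U$ be subspaces with $A_\alpha(s)W'\subset U'$ for all $\alpha$ and $s$. Then
\begin{align}
\dim U'&>\dim W' &&\mbox{unless }(W',U')=(0,0),\label{s1}\\
\codim W'&>\codim U' &&\mbox{if all }J(s)V\subset U',\mbox{ unless }(W',U')=(W,U).\label{s2}
\end{align}
To see this, let $W''$ be the smallest $Z$-invariant subspace containing $W'$, and let $U''$ be the largest $\Phi$-invariant subspace of $U'$. Differentiating in $s$ shows that $A_zW''\subset U''$. If $W'\neq0$ then $\dim U''>\dim W''$, because by (a) $A_z:W''\to U''$ is injective for all $z\ne0$, whereas a determinant would vanish for some $z\neq0$. This gives (\ref{s1}), the case $W'=0$ being trivial. In (\ref{s2}) we may assume $U'\ne U$, and we have $JV\subset U''$. By (b), $A_z:W/W''\to U/U''$ is onto for all $z\ne0$, and the same reasoning applies.

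On the space of pairs $h=(h_W,h_U)$ of inner products consider the function
$$
\Psi(h)=\int_0^\infty\Big(\sum_\alpha\|A_\alpha(s)\|_h^2+\|J(s)\|_h^2\Big)ds+\log\det h_W-\log\det h_U ,
$$
where the norms are Hilbert--Schmidt norms and the determinants are taken in fixed bases. Any two such pairs are joined by a geodesic $(h_We^{t\xi},h_Ue^{t\eta})$, with $\xi$ and $\eta$ self-adjoint for $h$. In orthonormal eigenbases, with eigenvalues $\xi_a$ and $\eta_b$, we have along this geodesic
\begin{equation}\label{geo}
\Psi=\sum_{a,b}\gamma_{ba}\,e^{t(\eta_b-\xi_a)}+\sum_b\gamma_b\,e^{t\eta_b}+t(\tr\xi-\tr\eta)+\mbox{constant}.
\end{equation}
Here $\gamma_{ba}=\int\sum_\alpha|A_\alpha(s)_{ba}|^2ds$, and $\gamma_b$ is the integral of the squared length of row $b$ of $J(s)$. So $\Psi$ is convex along geodesics, and its critical points are the solutions of (\ref{int}).

We claim that (\ref{geo}) tends to $+\infty$ as $t\to+\infty$ whenever $(\xi,\eta)\neq0$. This is clear if an exponential with non-zero coefficient grows. If none does, let $W_\lambda$ and $U_\lambda$ be spanned by the eigenvectors with eigenvalue at most $\lambda$. Then $A_\alpha(s)W_\lambda\subset U_\lambda$ for all $\lambda$, and $J(s)V\subset U_\lambda$ for $\lambda\ge0$. Now
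$$
\tr\xi-\tr\eta=\int_{-\infty}^0(\dim U_\lambda-\dim W_\lambda)\,d\lambda+\int_0^\infty(\codim W_\lambda-\codim U_\lambda)\,d\lambda ,
$$
which is positive by (\ref{s1}) and (\ref{s2}). The claim follows.

For any $h_0$, the set $\{\Psi\le\Psi(h_0)\}$ is therefore closed, is star-shaped about $h_0$, and contains no geodesic ray from $h_0$. Hence it is compact and $\Psi$ has a minimum. If the second derivative of (\ref{geo}) vanished anywhere then (\ref{geo}) would be affine in $t$, which is impossible since it tends to $+\infty$ in both directions. So the minimum is non-degenerate and is the only critical point. By the implicit function theorem it depends smoothly on the system.

\subsection{The description by bundles}

We have identified $\cM$ with the set of isomorphism classes of stable systems. These have a simple geometrical meaning on the sphere $\PP^1$ of lines in $S$. Recall that a holomorphic vector bundle on $\PP^1$ is a sum of line bundles $\cO(d)$, and is called ample if every $d$ is positive.

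Condition (a) says that the maps $A_z$ define an exact sequence of vector bundles
\begin{equation}\label{res}
0\to W\otimes\cO(-1)\to U\otimes\cO\to F\to0 .
\end{equation}
The quotient $F$ has degree $n$ and is generated by its sections, and the cohomology sequences give $U=H^0(F)$ and $W=H^0(F(-1))$. The space $H^0(F^*)$ is the annihilator of the image of $A$, so $A$ is onto exactly when $F$ is ample. Conversely, for any ample $F$ of degree $n$ the evaluation map $H^0(F)\otimes\cO\to F$ is onto with kernel isomorphic to $\cO(-1)^n$, as one checks for $\cO(d)$. Thus $F$ determines $(W,U,A)$.

Pairs $(Z,\Phi)$ with $A_\alpha Z=\Phi A_\alpha$ correspond to endomorphisms of $F$, which we also denote by $\Phi$. The eigenvalues on the fibres are constant over $\PP^1$, and form the same set as the eigenvalues on $W$ or on $U$. The map $J$ becomes a bundle map $V\otimes\cO\to F$, and (b) becomes the spanning condition below. Every step has been natural in $S$ and $V$, so we have proved the following.

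\begin{theorem}\label{t1}
Framed $SU(N)$ instantons of charge $n$ are in one-to-one correspondence with isomorphism classes of triples $(F,\Phi,J)$. Here $F$ is an ample bundle of degree $n$ on $\PP^1$, $\Phi$ is an endomorphism of $F$ with eigenvalues in $\cH$, and $J:V\otimes\cO\to F$ is a bundle map such that the images of the $\Phi^kJ$, $k\ge0$, span every fibre. The correspondence commutes with rotations and isorotations, and for fixed $F$ the instanton depends smoothly on $(\Phi,J)$.
\end{theorem}

The projections onto the generalized eigenbundles of $\Phi$ are polynomials in $\Phi$, so the spanning condition can be tested on each eigenbundle separately. In particular, two triples with no common eigenvalue have a direct sum which is again a triple. This is what we mean by the {\em superposition} of two instantons. It adds the charges and preserves every common symmetry. Note also that by (\ref{fact}) dilations and time translations act on the eigenvalues by $w\mapsto\lambda w+b$, with $\lambda>0$ and $b$ real.

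\subsection{The components of the moduli space}

The spanning condition shows that a triple has no automorphism except the identity. Hence it represents a point of $\cM^\Gamma$ exactly when $\Gamma$ acts on $F$, covering its action on $\PP^1$, in such a way that $\Phi$ and $J$ are equivariant. This action is then unique.

The filtration of $F$ by the degrees of its summands is $\Gamma$-invariant, and by averaging it splits equivariantly. So $F$ is a sum of {\em irreducible} bundles $\cO(d)\otimes E$, with $d\ge1$ and $E$ an irreducible representation of $\Gamma$. For each $n$ there are finitely many possibilities. Define
$$
m(F)=\dim\Hom_\Gamma(V,H^0(F)),\qquad c(F)=\dim\Hom_\Gamma(V,H^0(F(-2))).
$$
Twisting (\ref{res}) by $\cO(-2)$ and taking cohomology gives the exact sequence
$$
0\to H^0(F(-2))\to W\otimes S\to H^0(F)\to0,
$$
so (\ref{dim}) becomes
\begin{equation}\label{dim2}
\dim_\R\cM^\Gamma=2m(F)+2c(F).
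\end{equation}

Call an irreducible bundle $F$ {\em elementary} if $c(F)=0$ and there is an equivariant surjection $V\otimes\cO\to F$. There are only finitely many of these. Indeed, if $F=\cO(d)\otimes E$ has $m(F)\ne0$, the elements of $\Gamma$ with $g=\pm1$ contribute at least $(d-1)/|\Gamma|$ to the character formula for $c(F)$, while the contribution of the others is bounded independently of $d$.

Let $F_1,\dots,F_\ell$ be the elementary bundles, and let $\cR_j$ be the space of equivariant surjections $V\otimes\cO\to F_j$ modulo scalars. This is a non-empty Zariski-open subset of a projective space of dimension $m(F_j)-1$, so it is connected. For a non-zero vector $k=(k_1,\dots,k_\ell)$ of non-negative integers, let $\cC_k$ be the space of sets of $\sum k_j$ distinct points of $\cH$, of which $k_j$ carry a label from $\cR_j$. It is a connected manifold of real dimension $2\sum k_jm(F_j)$.

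Each labelled point $w$ defines a triple $(F_j,w,J)$, and superposition gives a continuous map $\cC_k\to\cM^\Gamma$. The points and labels can be recovered from the eigenbundles of $\Phi$, so these maps are injective and have disjoint images. By (\ref{dim2}) and invariance of domain, the images are open. We show next that everything else has codimension at least two.

Fix an ample equivariant bundle $F$. The pairs $(\Phi,J)$ which make it a symmetric triple form an open set
$$
\Omega_F\subset\End_\Gamma(F)\times\Hom_\Gamma(V,H^0(F)).
$$
The group $\Aut_\Gamma(F)$, which is open in $\End_\Gamma(F)$, acts freely on $\Omega_F$ without changing the instanton. Taking local slices to this action, we see that the instantons with bundle $F$ are covered by the smooth images of countably many complex manifolds of dimension $m(F)$. By (\ref{dim2}) their real codimension is $2c(F)$. This deals with the case $c(F)>0$.

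Now let $c(F)=0$, so that $c$ vanishes on each irreducible summand. By Schur's lemma $\Phi$ is block triangular, with one diagonal block for each isomorphism class of irreducible summands. This block is an arbitrary square matrix whose size is the multiplicity. Suppose that the eigenvalues of these matrices are all distinct. Then each generalized eigenbundle is irreducible and $\Phi$ is scalar on it, so $J$ must map onto it. The eigenbundles are therefore elementary, and the instanton lies in some $\cC_k$. The remaining $\Phi$ are the zeros of a discriminant, which is a non-zero polynomial invariant under $\Aut_\Gamma(F)$. In each slice they form a proper analytic subset, which is a countable union of manifolds of real codimension at least two.

By Sard's theorem and transversality, the union of the $\cC_k$ is dense in $\cM^\Gamma$, and any path with ends in this union can be perturbed to lie inside it. As the $\cC_k$ are open, connected and disjoint, each component of $\cM^\Gamma$ contains exactly one of them. We have arrived at the following result.

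\begin{theorem}\label{t2}
For any finite $\Gamma\subset SU(2)\times SU(N)$, the connected components of $\cM^\Gamma$ are in one-to-one correspondence with the non-zero vectors $k\in\mathbb Z_{\ge0}^\ell$. The component labelled by $k$ has charge $\sum k_j\deg F_j$ and real dimension $2\sum k_jm(F_j)$, and it contains $\cC_k$ as a dense open subset.
\end{theorem}

\section{Platonic instantons}

From now on the gauge group is $SU(2)$, and our aim is to list the elementary bundles.

Suppose that the gauge equivalence class of an instanton is invariant under a finite group $G\subset SO(3)$, and choose a framing. An instanton of positive charge is irreducible, so the isorotation group $SO(3)$ acts freely on $\cM$. Each $g\in G$ is therefore compensated by a unique isorotation $\rho(g)$, and $\rho:G\to SO(3)$ is a homomorphism. We call $\rho$ the {\em type} of the instanton. A change of framing conjugates it.

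The framed instantons of type $\rho$ form $\cM^\Gamma$, where $\Gamma$ is the inverse image in $SU(2)\times SU(2)$ of the graph of $\rho$. Working with the whole inverse image avoids the lifting problem noted in \cite{SS}. To forget the framing one divides by the centralizer of $\rho(G)$ in $SO(3)$.

\subsection{Elementary rational maps}

A quotient bundle $F$ of $V\otimes\cO$ with positive degree must be a line bundle. Taking kernels identifies the equivariant quotients of degree $n$ with the rational maps $R:\PP^1\to\PP(V)$ of degree $n$ such that
\begin{equation}\label{equi}
R(gz)=\rho(g)R(z),\qquad g\in G.
\end{equation}
These are the symmetric maps used for monopoles and Skyrmions in \cite{HMS}. Let $e(z)$ be the local degree of $R$ at $z$, and let $p(z)$ be the order of the stabilizer of $z$ in $G$. Thus $p(z)$ is the local degree of the quotient map $t:\PP^1\to\PP^1/G\cong\PP^1$.

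Identify $\cO(-2)$ with the canonical bundle. The sequence $0\to F^{-1}\to V\otimes\cO\to F\to0$ gives
$$
0\to\cO(-2)\to V^*\otimes F(-2)\to F^2(-2)\to0 .
$$
Here $H^1(F(-2))=0$, and $\Gamma$ acts trivially on $H^1(\cO(-2))=\C$. Hence $c(F)+1$ is the dimension of the space of invariant sections of $F^2(-2)$. Now $F^2$ is the pull-back of the tangent bundle of $\PP(V)$, so $dR$ is one such section, and it vanishes to order $e(z)-1$ at $z$. The others are the holomorphic sections of the form $f(t)\,dR$ with $f$ rational. A non-constant $f$ is possible exactly when $e(z)-1\ge p(z)$ for some $z$. Therefore $F$ is elementary if and only if
\begin{equation}\label{elem}
\theta(z)=e(z)/p(z)\le1\quad\mbox{for all }z,
\end{equation}
and we then call $R$ elementary too. Subtracting the Riemann--Hurwitz formulae for $R$ and $t$ gives
\begin{equation}\label{rh}
2n=|G|\Big(2-\sum_{\rm orbits}(1-\theta)\Big).
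\end{equation}

Let $g$ generate the stabilizer of $z$, and take coordinates centred at $z$ and $R(z)$ in which $g$ and $\rho(g)$ are linear. By (\ref{equi}), the exponents in the Taylor series of $R$ lie in one class modulo $p(z)$, determined by the angle of $\rho(g)$ at $R(z)$. So an elementary map has $\theta(z)=1$ if $\rho(g)=1$. Otherwise $R(z)$ is one of the two fixed points of $\rho(g)$. This choice determines $\theta(z)<1$, and the other choice replaces $\theta$ by $1-\theta$. There are now three cases.

\medskip\noindent{\bf Trivial image.} Here $R$ is a rational function of $t$, and (\ref{elem}) says that this function is unramified. The elementary maps are the M\"obius transforms of $t$. They have degree $|G|$ and form one family, of complex dimension three.

\medskip\noindent{\bf Non-trivial cyclic image.} In a suitable coordinate on the target, $R(gz)=\chi(g)R(z)$ for a character $\chi$ of order $d>1$. There are exactly two orbits on whose stabilizers $\chi$ is non-trivial. This is clear if $G$ is cyclic. Otherwise there are three exceptional orbits, with stabilizers generated by elements $g_1,g_2,g_3$ which generate $G$ and satisfy $g_1g_2g_3=1$. Their orders are $(2,2,q)$ with $q\ge2$, or $(2,3,q)$ with $q=3,4,5$. The relation forces at least two of the $\chi(g_j)$ to be non-trivial, and together with the orders it prevents all three from being so.

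Place the two orbits at $t=0,\infty$. The cyclic cover $\PP^1/\ker\chi\to\PP^1/G$ is branched only there, so it has coordinate $t^{1/d}$. Hence there is a unique $\alpha\in\frac1d\mathbb Z$, with $0<\alpha<1$, such that $t^\alpha$ transforms by $\chi$. An elementary map has a zero or a pole at each point of the two orbits. These number $|G|(\theta_0+\theta_\infty)$ with multiplicity, which is $2n$ by (\ref{rh}), so there are no others. Thus $R$ is a multiple of a power of $t$, and by (\ref{elem}) the elementary maps are precisely the non-zero multiples of $t^\alpha$ and of $t^{\alpha-1}$. They form two families of complex dimension one, with degrees $\alpha|G|$ and $(1-\alpha)|G|$.

\medskip\noindent{\bf Non-cyclic image.} We show that there are exactly four elementary maps. The group $G$ consists of the rotations in the group generated by the reflections $a_1,a_2,a_3$ in the sides of a spherical triangle $\Sigma$. The vertex $z_j$ opposite side $j$ has angle $\pi/p_j$, where $p_j=p(z_j)$. The stabilizers of the vertices are generated by $g_1=a_2a_3$, $g_2=a_3a_1$ and $g_3=a_1a_2$, and the reflection group has defining relations $a_j^2=g_j^{p_j}=1$ \cite{Co}. Any two of the $g_j$ generate $G$, so the $\rho(g_j)$ are non-trivial and have distinct axes. With $\theta_j=\theta(z_j)$, equation (\ref{rh}) reads
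\begin{equation}\label{area}
n=\tfrac12|G|(\theta_1+\theta_2+\theta_3-1).
\end{equation}

Let $R\ne R'$ be elementary maps, of degrees $n$ and $n'$, whose values differ at exactly $\delta$ of the three vertices. Write $\sum'$ for the sum over the other vertices. The equation $R=R'$ has $n+n'$ solutions, counted with multiplicity, and they form a $G$-invariant divisor. At a vertex where the maps agree, the multiplicity is positive and congruent to $e(z_j)$ modulo $p_j$. Hence $(n+n')/|G|-\sum'\theta_j$ is a non-negative integer. By (\ref{area}) it equals $\delta/2-1$, so $\delta=2$. As there are two possible values at each vertex, there are at most four elementary maps.

For existence we use Schwarz's construction \cite{Sc}. Let $b_3$ be the reflection in the plane containing the axes of $\rho(g_1)$ and $\rho(g_2)$. Then $b_2=\rho(g_1)b_3$ and $b_1=b_3\rho(g_2)$ are also reflections, and $b_1b_2=\rho(g_2)^{-1}\rho(g_1)^{-1}=\rho(g_3)$. So $\rho$ extends to the reflection group by $a_j\mapsto b_j$. The three mirrors have no common line, so they cut the target sphere into eight triangles, each with one side on each mirror. The antipodal map reverses orientation, so exactly four of these have their sides in the same cyclic order as $\Sigma$.

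Map $\Sigma$ conformally onto one of these four, taking side $j$ to side $j$, and extend the map by imposing (\ref{equi}) for the whole reflection group. By the reflection principle the result is a rational map, ramified only over the orbits of the vertices. The angles of the image triangle are $\pi\theta_j$, and they are less than $\pi$, so the map is elementary. This gives four distinct maps.

Since $p_1=2$ we have $\theta_1=\frac12$. Since $\delta=2$ for every pair, the four maps realize all four choices of $(R(z_2),R(z_3))$. Their degrees are therefore
\begin{equation}\label{deg}
n=\tfrac12|G|(\theta_2+\theta_3-\tfrac12),
\end{equation}
where $2\pi\theta_2$ and $2\pi\theta_3$ range independently over the rotation angles in $(0,2\pi)$ of $\rho(g_2)$ and $\rho(g_3)$ about the two ends of their axes.

\medskip
In each case the families just found are the spaces $\cR_j$. Each family is an orbit of $\Gamma$-automorphisms of $V$, so it lies in a single $\cR_j$. Different families differ in the discrete choice of $R(z)$ at some point, so they cannot lie in the same connected $\cR_j$. Thus $\ell=1,2,4$ in the three cases, with $m(F_j)=4,2,1$ respectively. Theorem~\ref{t2} now gives the classification.

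\begin{theorem}\label{t3}
Let $G\subset SO(3)$ be finite and let $\rho:G\to SO(3)$ be a homomorphism. Put $\ell=1$, $2$ or $4$ according as $\rho(G)$ is trivial, non-trivial cyclic or non-cyclic, and let $n_1,\dots,n_\ell$ be the degrees of the elementary maps, listed in Table 1. The space of framed $G$-symmetric $SU(2)$ instantons of type $\rho$ has exactly one connected component for each non-zero $k\in\mathbb Z_{\ge0}^\ell$, with
$$
\mbox{charge }\ \sum_jk_jn_j,\qquad\mbox{real dimension }\ \frac8\ell\sum_jk_j .
$$
A dense open subset of this component consists of the superpositions, at distinct points of $\cH$, of $k_j$ elementary maps from the $j$th family, for $j=1,\dots,\ell$.
\end{theorem}

\begin{center}
\begin{tabular}{|l|l|l|}\hline
$G$ & type $\rho$ & elementary charges\\ \hline
any & trivial & $|G|$\\
any & cyclic image & $\alpha|G|,\ (1-\alpha)|G|$\\
$D_q$ & non-cyclic image & $l,\ l,\ q-l,\ q-l$\\ \hline
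tetrahedral & image $C_3$ & $4,\ 8$\\
 & faithful & $1,\ 3,\ 3,\ 5$\\ \hline
octahedral & image $C_2$ & $12,\ 12$\\
 & image $D_3$ & $4,\ 4,\ 8,\ 8$\\
 & faithful & $1,\ 5,\ 7,\ 11$\\ \hline
icosahedral & $\mathbf3$ & $1,\ 11,\ 19,\ 29$\\
 & $\mathbf3'$ & $7,\ 13,\ 17,\ 23$\\ \hline
\end{tabular}

\medskip
Table 1. {\sl The elementary charges. For $D_q$, the rotation $\rho(g_3)$ has angle $2\pi l/q$.}
\end{center}

In particular, the number of components at charge $n$ is the coefficient of $\zeta^n$ in $\prod_j(1-\zeta^{n_j})^{-1}$.

\subsection{The icosahedral instantons}

The icosahedral group has three homomorphisms to $SO(3)$, up to conjugacy. They are the trivial one, the inclusion $\mathbf3$, and the representation $\mathbf3'$ obtained by changing the sign of $\sqrt5$. For the trivial type there is one component at each charge $60k$, of dimension $8k$, or $8k-3$ without the framing. The other two types have trivial centralizer, so the framing plays no role for them. Formula (\ref{deg}) becomes $n=10e_2+6e_3-15$ with $e_2=1,2$. Here $e_3=1,4$ for type $\mathbf3$ and $e_3=2,3$ for type $\mathbf3'$.

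For type $\mathbf3'$ the charges that occur are the sums of copies of 7, 13, 17 and 23. These include the seven consecutive numbers $33,\dots,39$, and hence all larger numbers. At each of the charges 7, 13, 17 and 23 there is a single component, of dimension two. The group of dilations and time translations acts freely on it, since no non-trivial element preserves a finite non-empty subset of $\cH$. The orbits are thus open, and the component is a single orbit. So the instantons of \cite{SS,Su,Wh} are unique within their type, with no assumption on $W$.

We can also say which representations $W$ occur. The binary icosahedral group has no non-trivial characters of degree one, so $H^0(F_j(-1))$ is the restriction $\underline{n_j}$ of the irreducible $n_j$-dimensional representation of $SU(2)$. The isomorphism class of $W$ is constant on a component, so $W=\bigoplus_jk_j\,\underline{n_j}$. This accounts for the success of the choice $W=\underline n$, which was made in \cite{SS,Su} by analogy with monopoles.

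For type $\mathbf3$ the elementary map of degree one is the identity. Superpositions of copies of it are spherically symmetric, and by density so is the whole component $(n,0,0,0)$. This is the symmetry of Witten's instantons \cite{Wi}. In contrast, a superposition that contains a map of degree greater than one is not spherically symmetric, because that map has a finite non-empty set of ramification points. For every $n\ge11$ the component $(n-11,1,0,0)$ contains such superpositions. Below charge 11 the only components are the $(n,0,0,0)$ of type $\mathbf3$ and the one of type $\mathbf3'$ at charge 7. We collect these conclusions.

\begin{theorem}\label{t4}
An icosahedral $SU(2)$ instanton of charge $n$ which is not spherically symmetric exists if and only if $n=7$ or $n\ge11$. One of type $\mathbf3'$ exists if and only if
$$
n=7,\,13,\,14,\,17,\,20,\,21,\,23,\,24,\,26,\,27,\,28,\,30,\,31\quad\mbox{or}\quad n\ge33 .
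$$
For $n=7,13,17,23$ the instanton of type $\mathbf3'$ is unique up to dilation and time translation. A representation $W$ carries non-singular symmetric ADHM data of type $\mathbf3'$ if and only if it is a sum of copies of $\underline7$, $\underline{13}$, $\underline{17}$ and $\underline{23}$.
\end{theorem}

\subsection{The ADHM description of icosahedral 14-instantons}

The first component of type $\mathbf3'$ which is not elementary has charge 14 and dimension four. Here the constraints can be solved in closed form. In this subsection we use quaternionic data, so $L$ is a row of quaternions, $M$ is a symmetric quaternionic matrix, and $L^\dagger L+M^\dagger M$ must be real.

In the notation of \cite{SS} we have $\underline7=\mathbf4'\oplus\mathbf3'$. It is shown there that, with $\tau$ the golden ratio, the matrices
$$
l=(1,\,i,\,j,\,k),\qquad
B=\begin{pmatrix}i&j&k\\0&\tau k&\tau^{-1}j\\ \tau^{-1}k&0&\tau i\\ \tau j&\tau^{-1}i&0\end{pmatrix}
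$$
are invariant blocks for $L$ and $M$, and that $B^\dagger B=4$ and $l^\dagger l=4-BB^\dagger$. The invariant matrix $K=BB^\dagger-3$ is pure imaginary and antisymmetric, and these relations give
$$
l^\dagger l=1-K,\qquad KB=B,\qquad K^2=3-2K .
$$

Take $W=(\R^2\otimes\mathbf4')\oplus(\R^2\otimes\mathbf3')$. Let $\lambda\in\R^2$, let $C,D,Q$ be real $2\times2$ matrices with $Q$ symmetric, and put $D_\pm=\frac12(D\pm D^t)$. The data
\begin{equation}\label{14}
\begin{pmatrix}L\\M\end{pmatrix}=
\begin{pmatrix}\lambda^t\otimes l&0\\ D_+\otimes1_4-D_-\otimes K&C\otimes B\\ C^t\otimes B^t&Q\otimes1_3\end{pmatrix}
\end{equation}
have icosahedral symmetry of type $\mathbf3'$, and $M$ is symmetric. The lower diagonal block of $L^\dagger L+M^\dagger M$ is real. The upper off-diagonal block is $(DC-CQ)\otimes B$, and the imaginary part of the upper diagonal block is
\begin{equation}\label{im}
\Big(CC^t+\tfrac12\big(D^2+(D^t)^2\big)-D^tD-\lambda\lambda^t\Big)\otimes K .
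\end{equation}

Choose a positive definite matrix $H$ and set $C=H^{1/2}$, $D=CQC^{-1}$ and $\lambda=C^{-1}\nu$. The off-diagonal blocks vanish. Multiplying the first factor of (\ref{im}) by $C$ on both sides, the remaining constraint becomes
$$
H^2+\tfrac12[Q,[Q,H]]=\nu\nu^t .
$$
This is solved by
\begin{equation}\label{sol}
H=\begin{pmatrix}h_1&\beta\\ \beta&h_2\end{pmatrix},\quad
Q=\begin{pmatrix}q_1&0\\0&q_2\end{pmatrix},\quad
\nu_a=\sqrt{h_a^2+\beta^2},\quad
\frac{(q_1-q_2)^2}2=\frac{\nu_1\nu_2}\beta-h_1-h_2 ,
\end{equation}
for any positive $h_1,h_2,\beta$ with $h_1h_2>\beta^2$. The last expression is positive because $\nu_1^2\nu_2^2-\beta^2(h_1+h_2)^2=(\det H)^2$. The four parameters are $h_1$, $h_2$, $\beta$ and $q_1+q_2$.

All these data are non-singular. On the time axis $\Delta^\dagger\Delta$ is block diagonal, with blocks
$$
\big(\lambda\lambda^t+(D_+-x_4)^2+3D_-^tD_-+3H\big)\otimes1_4,\qquad\big(4H+(Q-x_4)^2\big)\otimes1_3 ,
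$$
which are positive definite. Suppose there were a singular point off the axis. By (\ref{sing}), the kernels at the points of its orbit would be mutually orthogonal subspaces of equal dimension, spanning a subrepresentation of $W$. The orbit has 12, 20, 30 or 60 points, so this subrepresentation would have dimension 12. But $2(\mathbf4')\oplus2(\mathbf3')$ has no subrepresentation of that dimension. Thus (\ref{14}) and (\ref{sol}) give a four-parameter family of icosahedral 14-instantons.

\subsection{The associated Skyrme fields}

The holonomy of a framed $n$-instanton along the lines parallel to the time axis is a Skyrme field $\mathcal U({\bf x})$ of baryon number $n$ \cite{AM}. Spatial rotations permute these lines, so an instanton in $\cM^\Gamma$ gives a field with $\mathcal U(g{\bf x}g^{-1})=u\,\mathcal U({\bf x})u^{-1}$ for all $(g,u)\in\Gamma$. Theorem~\ref{t3} therefore lists the connected families of symmetric instantons available for approximating a Skyrmion of given charge and symmetry.

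As an example, the icosahedral 37-Skyrmion of \cite{BHS} has type $\mathbf3'$. The only ways to write 37 in terms of the elementary charges are $7+7+23$ and $7+13+17$. So there are exactly two families of instantons with its charge and symmetry, each of dimension six. We make no claim about the energies of the resulting Skyrme fields.

\section{Conclusion}

Factorizing the ADHM data along the time axis turns an instanton into a bundle on the sphere with an endomorphism and a set of generators, in a way that respects rotations. From this we have found all the components of the space of symmetric $SU(2)$ instantons, for every finite rotation group and every charge. The icosahedral 7-instanton of Singer and Sutcliffe corresponds to the Schwarz triangle with angles $\pi/2$, $\pi/3$ and $2\pi/5$. The other triangles cut out by the same three great circles give the instantons of charges 13, 17 and 23.

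For a general superposition the ADHM matrices are obtained from the minimum of the convex function $\Psi$, and we do not have them in closed form. It remains to determine the topology of the components, to list the elementary bundles for $SU(N)$, and to include the reflection symmetries that many Skyrmions possess.

\begin{thebibliography}{99}
\bibitem{At} M.F. Atiyah, Commun. Math. Phys. 93, 437 (1984).
\bibitem{ADHM} M.F. Atiyah, N.J. Hitchin, V.G. Drinfeld and Yu.I. Manin, Phys. Lett. A 65, 185 (1978).
\bibitem{AM} M.F. Atiyah and N.S. Manton, Phys. Lett. B 222, 438 (1989); Commun. Math. Phys. 153, 391 (1993).
\bibitem{BHS} R.A. Battye, C.J. Houghton and P.M. Sutcliffe, J. Math. Phys. 44, 3543 (2003).
\bibitem{BS} R.A. Battye and P.M. Sutcliffe, Phys. Rev. Lett. 79, 363 (1997); Rev. Math. Phys. 14, 29 (2002).
\bibitem{CH} J. Cork and C. Halcrow, `ADHM skyrmions', arXiv:2110.15190.
\bibitem{Co} H.S.M. Coxeter, `Regular Polytopes', Dover (1973).
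\bibitem{Do} S.K. Donaldson, Commun. Math. Phys. 93, 453 (1984).
\bibitem{DK} S.K. Donaldson and P.B. Kronheimer, `The Geometry of Four-Manifolds', OUP (1990), Chapter 3.
\bibitem{GLR} I. Gohberg, P. Lancaster and L. Rodman, `Matrix Polynomials', Academic Press (1982).
\bibitem{HMS} C.J. Houghton, N.S. Manton and P.M. Sutcliffe, Nucl. Phys. B 510, 507 (1998).
\bibitem{JNR} R. Jackiw, C. Nohl and C. Rebbi, Phys. Rev. D 15, 1642 (1977).
\bibitem{JN} S. Jarvis and P. Norbury, J. Geom. Phys. 27, 79 (1998).
\bibitem{KN} G. Kempf and L. Ness, {\em in} Lecture Notes in Math. 732, 233 (1979).
\bibitem{Ki} A.D. King, Quart. J. Math. Oxford 45, 515 (1994).
\bibitem{La} C.J. Lang, `Instantons with continuous conformal symmetries', arXiv:2501.07406.
\bibitem{LM} R.A. Leese and N.S. Manton, Nucl. Phys. A 572 (1994).
\bibitem{MS} N.S. Manton and P.M. Sutcliffe, `Platonic hyperbolic monopoles', arXiv:1207.2636.
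\bibitem{Sc} H.A. Schwarz, J. Reine Angew. Math. 75, 292 (1873).
\bibitem{SS} M.A. Singer and P.M. Sutcliffe, Nonlinearity 12, 987 (1999).
\bibitem{Su} P.M. Sutcliffe, `Instantons and the buckyball', arXiv:hep-th/0309157.
\bibitem{Wh} S. Whitehead, `Integrality theorems for symmetric instantons', thesis, University of Waterloo (2022).
\bibitem{Wi} E. Witten, Phys. Rev. Lett. 38, 121 (1977).
\end{thebibliography}
\end{document}
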